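\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\wh}{\circlearrowleft}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\title{Deformation theory of the prop profile of bi-Hamiltonian structures}
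\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Strohmayer described formal bi-Hamiltonian structures as representations of a quasi-free prop, with a view to their quantization. In this paper we express the deformation cohomology of this prop and of its wheeled counterpart, in all degrees and for any number of compatible Poisson structures, through Kontsevich's graph cohomology. The Grothendieck--Teichm\"uller Lie algebra, which acts on Poisson geometry, turns out to deform bi-Hamiltonian geometry, and we classify all formal deformations of the wheeled prop. We also prove that a Poisson pencil whose members are linearly independent at one point never deforms to a pencil of bidifferential Lie brackets containing the commutator of a star product.
\end{abstract}

\maketitle

\section*{Introduction}

Many integrable systems owe their first integrals to a pencil $\lambda_1\pi_1+\lambda_2\pi_2$ of Poisson structures \cite{Ma}. A single Poisson structure has a rich universal theory. It can be quantized \cite{K2}, and the cocycles of a graph complex move it by flows which make sense in every dimension \cite{K1}. These flows form the Grothendieck--Teichm\"uller Lie algebra $\grt_1$ \cite{W1}. One would like to know what becomes of this theory for pencils.

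S.A.~Merkulov \cite{Me} showed that formal Poisson structures are the representations of a quasi-free prop, their prop profile. Universal constructions are recorded by its deformation complex. This complex was identified with a graph complex by Merkulov and Willwacher \cite{MW}, and in the presence of wheels, i.e.~of traces, by Andersson and Merkulov \cite{AM}. H.~Strohmayer \cite{St} found the prop profile $\mathcal{L}ie^1_2\Bcal i_\infty$ of bi-Hamiltonian structures and pointed to its wheeled extension as the next step towards quantization. To our knowledge the deformation theory of neither object has been determined.

We treat $r\geq2$ compatible structures at once and put $E=\K^r$. We write $\Bcal^\dn_r$ for the properad which is Strohmayer's when $r=2$. We write $\Bcal^\wh_r$ for the wheeled properad governing all formal structures on finite-dimensional graded spaces, pointed or not. Let $H(\GC_d)_g$ be the genus $g$ part of the cohomology of Kontsevich's graph complex $\GC_d$, and let
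\[
N_g:=H^{r-1}(\PP^{r-1},\Ocal(-g))=\Sym^{g-r}E\otimes\wedge^rE .
\]
Our main result is the following.

\begin{thmalpha}\label{A}
For every $r\geq2$ there are isomorphisms of graded $\mathrm{GL}(E)$-modules
\begin{align*}
H(\Def\Bcal^\dn_r)&\cong\gl(E)\oplus\prod_{g\geq r}H(\GC_1)_g\otimes N_g[1-r],\\
H(\Def\Bcal^\wh_r)&\cong\gl(E)\oplus\prod_{g\geq r}H(\GC_2)_g\otimes N_g[1-r].
\end{align*}
\end{thmalpha}

Thus every graph class of genus at least $r$ survives, with its degree raised by $r-1$. For pencils, symmetries turn into deformations and deformations turn into obstructions. For example, the completed Poisson properad has one deformation class \cite{MW}, whereas Strohmayer's properad has $H^1=0$ and $H^2=\K$. In the wheeled case we also determine the nonlinear theory.

\begin{thmalpha}\label{B}
The dg Lie algebra $\Def\Bcal^\wh_r$ is quasi-isomorphic to its cohomology, which is the semidirect product of $\gl(E)$ and an abelian ideal. Moreover:
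\begin{enumerate}
\item $H^0=\gl(E)$. Up to coboundaries, the only universal flows given by connected graphs are the linear changes of the parameters $\lambda_i$.
\item For $r=2$ we have
\[
H^1=\prod_{g\geq3}(\grt_1)_g\otimes\Sym^{g-2}E\otimes\wedge^2E .
\]
The equivalence classes of deformations of the genus completion of $\Bcal_2^\wh$ over $\K[[\hbar]]$ are in bijection with the orbits of $\exp(\hbar\,\gl_2[[\hbar]])$ on $\hbar H^1[[\hbar]]$.
\item For $r\geq3$ we have $H^1=0$, so $\Bcal^\wh_r$ is rigid.
\end{enumerate}
\end{thmalpha}

Since $\grt_1$ is non-zero in each odd weight $g\geq3$ \cite{Dr}, the notion of a bi-Hamiltonian structure belongs to an infinite-dimensional family of notions. We describe them in \S\ref{twisted}.

Two definitions of a quantum bi-Hamiltonian structure appear in the literature. Cari\~nena, Grabowski and Marmo \cite{CGM} use pencils of associative products. Dotsenko \cite{Do} uses a star product together with a second Lie bracket, compatible with the commutator and subject to a Leibniz rule. He notes that this is obstructed for generic pencils. Under either definition the quantum object carries a pencil of Lie brackets. We show that this requirement alone cannot be met, even for constant or linear pencils.

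\begin{thmalpha}\label{C}
Let $\pi_1,\pi_2$ be compatible Poisson structures on a smooth manifold which are linearly independent at some point. Let $[\,,]_i=\{\,,\}_i+O(\hbar)$, $i=1,2$, be compatible Lie brackets given by power series of bidifferential operators. Then there is no star product with $f\star g-g\star f=\hbar[f,g]_1$.
\end{thmalpha}

Some hypothesis is needed, since \cite{K2} provides such brackets when $\pi_2$ is a constant multiple of $\pi_1$.

Following Gelfand and Zakharevich \cite{GZ}, we view a pencil as a family over a projective line. The proof of Theorem \ref{A} then has three steps.
\begin{enumerate}
\item Write the deformation complex as the global sections of a complex of sheaves on $\PP^{r-1}$.
\item Show that, up to cohomology, only graphs with one vertex and no edges can differentiate with respect to the parameters.
\item Observe that the remaining graphs of genus $g$ are sections of $\Ocal(-g)$.
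\end{enumerate}
The second step is the main one. The filtrations by univalent and bivalent vertices used there go back to \cite{W1,MW,AM}, and our two-colored graphs are close in spirit to those of Frost \cite{Fr}. The new difficulty is that the number of derivatives at a vertex is bounded by its number of outputs. Lemma \ref{bound} removes this bound.

Sections \ref{graphs} and \ref{props} contain definitions and the known results that we need. Theorem \ref{A} is proved in Sections \ref{localizing} and \ref{fibre}, and Theorem \ref{B} in Section \ref{interpretation}. Section \ref{quantization}, which is independent of the others, contains the proof of Theorem \ref{C}.

The ground field $\K$ has characteristic zero, and $\N=\{0,1,2,\dotsc\}$. Shifts are given by $V[i]_j=V_{i+j}$. The symbol $*$ stands for either $\dn$ or $\wh$. All filtrations are increasing, bounded below and exhaustive, so their spectral sequences converge. When a complex of graphs is described as a tensor product, coinvariants under a finite group of graph automorphisms are understood. Taking them commutes with homology.

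\section{Graph complexes}\label{graphs}

\subsection{Graphs with legs}

\begin{defn*}
A \emph{graph} is a finite connected directed graph, possibly with loops and multiple edges, with unlabeled input and output \emph{legs} attached to its vertices. Legs do not count as edges. The edges are ordered, and reordering them multiplies the graph by the sign of the permutation. We also admit the \emph{trivial graph} $\uparrow$, with one input, one output and no vertices.
\end{defn*}

A \emph{wheel} is a directed cycle. The \emph{type} $(m_v,n_v)$ of a vertex counts its outputs and inputs, legs included. A graph with $k$ vertices and first Betti number $g$ has \emph{genus} $g$ and \emph{degree} $k-1-g$. If it has $m$ output legs, then
\begin{equation}\label{count}
\sum_v(m_v-1)=m-1+g .
\end{equation}
A \emph{corolla} is a graph with one vertex and no edges. A \emph{leaf} is a vertex which meets exactly one edge, this edge not being a loop.

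For an edge $e$ which is not a loop, $\G/e$ denotes its contraction. For a leaf $v$, the graph $\G\setminus v$ is obtained by deleting $v$ with its legs and turning its edge into a leg. In both operations the edge is first moved to the front of the ordering. In the case $*=\dn$, graphs with wheels are set to zero.

\subsection{Graphs as operations on polyvector fields}\label{operations}

Let $V$ be a finite-dimensional graded vector space with coordinates $t^a$. Its formal polyvector fields form the algebra $\K[[t,\psi]]$, where $|\psi_a|=1-|t^a|$. Let $\pf^{m,n}$ be the part of degree $m$ in $\psi$ and $n$ in $t$.

A graph acts on elements $f_v\in\pf^{m_v,n_v}$ as follows. For every edge from $u$ to $v$ one applies $\sum_a\p/\p\psi_a\otimes\p/\p t^a$ to $f_u\otimes f_v$, and then one multiplies all factors. The graphs with two vertices and one edge give the Schouten bracket, and $\uparrow$ gives $\sum t^a\psi_a$. By classical invariant theory, a linear combination of graphs which acts by zero for all $V$ is zero.

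\subsection{Kontsevich's complexes}

For $g\geq1$ let $G^*_g$ be the chain complex spanned by the graphs of genus $g$ without legs and without leaves, with differential $\G\mapsto\sum_e\G/e$. Recall that $\GC_d$ is Kontsevich's cochain complex of connected undirected graphs with at least trivalent vertices. There a graph of genus $g$ with $k$ vertices has degree $k-1-(d-1)g$.

\begin{thm}[Willwacher]\label{known}
Let $g\geq2$.
\begin{enumerate}
\item The cohomology of $\Hom(G^\wh_g,\K)$ is $H(\GC_2)_g$ \cite{W1}; see also \cite{DR}.
\item The cohomology of $\Hom(G^\dn_g,\K)$ is $H(\GC_1)_g$ \cite{W2}.
\item $H^{<0}(\GC_2)=0$, and $H^0(\GC_2)_g$ is the weight $g$ part of $\grt_1$ \cite{W1}.
\end{enumerate}
\end{thm}

One also knows that $H^{\leq0}(\GC_1)=0$ and that $H^1(\GC_1)$ is spanned by the theta graph, which has genus two \cite{W2,MW}. This gives the example after Theorem \ref{A}.

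\section{Bi-Hamiltonian geometry and its props}\label{props}

\subsection{Extended structures}

Let $R=\Sym E^*=\K[\lambda_1,\dotsc,\lambda_r]$, and let $R_j$ be its part of polynomial degree $j$. The Schouten bracket extends to
\[
\gf_V:=\prod_{m\geq1,\ n\geq0}\pf^{m,n}\otimes R_{m-1}.
\]

\begin{defn*}
An \emph{extended $r$-Hamiltonian structure} on $V$ is an element $\pi\in\gf_V$ of degree two with $[\pi,\pi]=0$.
\end{defn*}

For $r=2$ this is the definition of \cite{St}, written in homogeneous coordinates. If $V$ lies in degree zero, then $\pi=\sum\lambda_i\pi_i$ for compatible formal Poisson structures $\pi_i$.

\subsection{The two properads}

Consider corollas of type $(m,n)$ and cohomological degree $2-m$ which are skew-symmetric in the outputs, symmetric in the inputs and decorated by $R_{m-1}^*$. The wheeled properad $\Bcal^\wh_r$ is freely generated by those with $m\geq1$ and $n\geq0$. Its differential is dual to the bracket of $\gf_V$: it splits a corolla into two corollas joined by an edge. Its representations in $V$ are the extended $r$-Hamiltonian structures.

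The properad $\Bcal^\dn_r$ is defined in the same way, without wheels, from the corollas with $m,n\geq1$ and $m+n\geq3$. For $r=2$ it is the minimal resolution $\mathcal{L}ie^1_2\Bcal i_\infty$ of \cite{St}. In either case we call the types of the generators \emph{admissible}.

\subsection{Deformation complexes}

Let $M=\bigoplus_{j\in\mathbb Z}M_j$ be a graded $R$-module.

\begin{defn*}
A cochain $\varphi\in D^*(M)$ assigns a linear map
\[
\bigotimes_vR_{m_v-1}\longrightarrow M_{m-1}
\]
to every graph with admissible vertices and at least one leg, compatibly with isomorphisms and signs. Here $m$ is the number of output legs. On a graph $\G$ with decorations $a_v\in R_{m_v-1}$ the differential is
\begin{equation}\label{delta}
(\delta\varphi)(\G)=\sum_e\varphi(\G/e)-\sum_{\text{leaves }v}a_v\,\varphi(\G\setminus v),
\end{equation}
where contraction multiplies decorations. On a corolla of type $(m,n)$ with decoration $a$ it is $(m-n)\,a\,\varphi(\uparrow)$.
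\end{defn*}

We put $\Def\Bcal^*_r:=D^*(R)$. Through \S\ref{operations} its elements are the Chevalley--Eilenberg cochains with values in $\gf_V$ given by connected graphs, and \eqref{delta} is the Chevalley--Eilenberg differential.

Equivalently, $D^\wh(R)$ is the dg Lie algebra of derivations of the genus completion of $\Bcal_r^\wh$. Its Maurer--Cartan elements are the deformations of the differential. The complex $D^\dn(R)$ is the derivation complex of $\Bcal^\dn_r$ in the convention of \cite{MW}, where the differential of $V$ is allowed to vary as well.

\section{Deformations I: Localizing the complex}\label{localizing}

In this section we reduce Theorem \ref{A} to a statement about a single chain complex of graphs.

\subsection{The comparison map}

Put
\[
S^*(M):=(E\otimes M_1)\oplus\prod_{g\geq1}\Hom(G^*_g,M_{-g}).
\]
We define $F\colon S^*(M)\to D^*(M)$. The cochain $F(\xi\otimes x)$ takes the value $(\p_\xi a)x$ on a corolla with decoration $a$, and vanishes on all other graphs. For $c\in\Hom(G^*_g,M_{-g})$ and $\G$ of genus $g$ without leaves, we put
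\[
F(c)(\G):=\Big(\prod_va_v\Big)\,c(\G^\circ),
\]
where $\G^\circ$ is $\G$ with its legs erased. On other graphs $F(c)$ vanishes. The value lies in $M_{m-1}$ by \eqref{count}.

The map $F$ is a chain map, natural in $M$. On the first summand this is the Leibniz rule. On the second it holds because the removal of a leaf cancels the contraction of its edge.

For a non-empty $I\subset\{1,\dotsc,r\}$ let $R_I:=R[\lambda_i^{-1}:i\in I]$.

\begin{prop}\label{local}
The map $F\colon S^*(R_I)\to D^*(R_I)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}[Proof of Theorem \ref{A} from Proposition \ref{local}]
The \v Cech complex
\[
\check C\colon\quad\bigoplus_{|I|=1}R_I\to\bigoplus_{|I|=2}R_I\to\dotsb\to R_{\{1,\dotsc,r\}}
\]
computes $H^\bullet(\PP^{r-1},\Ocal(j))$ in polynomial degree $j$. Since $r\geq2$, it is a resolution of $R_j$ for every $j\geq-1$. Only these degrees enter the definition of $D^*$. Hence we have quasi-isomorphisms of total complexes
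\begin{equation}\label{zigzag}
D^*(R)\longrightarrow D^*(\check C)\stackrel{F}{\longleftarrow}S^*(\check C).
\end{equation}
The complex $\check C_1$ has cohomology $E^*$ in degree zero. For $g\geq1$ the complex $\check C_{-g}$ has cohomology $N_g$ in degree $r-1$, and $N_g=0$ for $g<r$. The formulas now follow from Theorem \ref{known}. They are equivariant because $F$ comes from a $\mathrm{GL}(E)$-equivariant map of complexes of sheaves on $\PP^{r-1}$, and \eqref{zigzag} computes their hypercohomology.
\end{proof}

\subsection{The fibre complex}

We now let every vertex carry a multi-index $\alpha_v\in\N^{r-1}$. We think of it as $|\alpha_v|$ \emph{hairs} with colors $2,\dotsc,r$. Types become triples $(m,n,\alpha)$, and we use four sets of them:
\begin{align*}
T&=\{(m,n)\neq(0,0)\}, & B^\wh&=\{m>|\alpha|\},\\
T'&=\{n\geq1\}, & B^\dn&=\{m>|\alpha|,\ n\geq1,\ m+n\geq3\}.
\end{align*}
For each of these sets $B$, let $L^*(B)$ be spanned by the graphs with at least one leg and with all types in $B$. The differential is
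\[
\p\G=\sum_e\G/e-\sum_{\text{leaves }v,\ \alpha_v=0}\G\setminus v ,
\]
where contraction adds multi-indices. A corolla of type $(m,n,0)$ is sent to $(m-n)\uparrow$. The differential preserves the genus and the \emph{weight} $\sum_v|\alpha_v|$.

Define a chain map
\[
f=(f_1,\dotsc,f_r,f_+)\colon L^*(T)\longrightarrow\K^r\oplus\bigoplus_{g\geq1}G^*_g
\]
as follows. The functional $f_1$ takes the value $m-1$ on the corolla of type $(m,n,0)$. For $i\geq2$, the functional $f_i$ takes the value $1$ on the corollas with a single hair, of color $i$. Finally, $f_+(\G)=\G^\circ$ if $\G$ has positive genus, no hairs and no leaves. All other values are zero.

\begin{prop}\label{fibreprop}
The restriction of $f$ to $L^*(B^*)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}[Proof of Proposition \ref{local} from Proposition \ref{fibreprop}]
We may assume that $1\in I$. Let $O=(R_I)_0$ and $x_i=\lambda_i/\lambda_1\in O$. Dividing by powers of $\lambda_1$ identifies every $(R_I)_j$ with $O$. It also identifies $R_{m-1}$ with the polynomials of degree less than $m$ in variables $u_2,\dotsc,u_r$, which act on $O$ by evaluation at $u=x$.

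Extend cochains $O$-linearly in the decorations. The monomials $(u-x)^\alpha$ with $|\alpha|<m$ form an $O$-basis of $O\otimes R_{m-1}$. They multiply by adding exponents, and they act on $O$ by zero unless $\alpha=0$. Therefore
\[
D^*(R_I)=\Hom(L^*(B^*),O).
\]
The $O$-module $E\otimes(R_I)_1$ has the basis $\sum_i\lambda_i\p_i,\ \lambda_1\p_2,\dotsc,\lambda_1\p_r$, which $F$ sends to $f_1,\dotsc,f_r$. Thus $F=\Hom(f,O)$.
\end{proof}

\section{Deformations II: Computing the fibre}\label{fibre}

In this section we prove Proposition \ref{fibreprop}. We will repeatedly meet the \emph{string complex}. It has one basis vector for each $j\geq0$, and the differential of the $j$-th vector is an alternating sum of $j$ copies of the previous one. This differential is an isomorphism for odd $j$ and zero for even $j$, so the string complex is acyclic.

\subsection{Removing the bound on the number of hairs}

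\begin{lem}\label{bound}
For both values of $*$, the inclusions $L^*(B^\wh)\subset L^*(T)$ and $L^*(B^\dn)\subset L^*(T')$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
Write either pair of sets as $B\subset B'$. The quotient complex is spanned by the graphs having a vertex of type in $B'\setminus B$. Such a vertex satisfies $m\leq|\alpha|+1$. We fix the weight $h$, put $N=h+2$, and show that the quotient is acyclic.

\emph{Step 1: Freezing vertices.} Call a vertex \emph{ordinary} if its type is $(m,1,0)$ with $m\geq2$. Call any other vertex \emph{frozen} if $m<N$, and \emph{large} if $m\geq N$. All vertices of type in $B'\setminus B$ are frozen.

Filter first by the number of non-ordinary vertices, and then by the sum of $N-m_v$ over the frozen vertices. Merging with an ordinary vertex strictly increases the number of outputs and does not change $(n,\alpha)$. Hence the associated graded differential $\p'$ consists of
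\begin{itemize}
\item the contractions of edges with at least one ordinary end and no frozen end,
\item the removals of ordinary leaves.
\end{itemize}
It preserves the frozen vertices and their types. It is therefore enough to show that $\p'$ is acyclic on the graphs with a prescribed non-empty collection of frozen types.

\emph{Step 2: Forks.} A \emph{fork} is an ordinary vertex with exactly two outputs, both of them legs. Since the graph has a frozen vertex, the input of a fork is an edge, and this edge starts at a vertex which is not a fork. The \emph{skeleton} of a graph is obtained by erasing all forks, with their edges, and all output legs.

Filter by the number of vertices of the skeleton. The graded differential contracts or removes a fork, except that a term is omitted if the vertex carrying the fork thereby becomes a fork. For a fixed skeleton we obtain a tensor product of complexes, one for each vertex $v$.

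To describe them, let $o$ be the number of edges of the skeleton leaving $v$. Record the output legs and forks at $v$ by a monomial in $\Lambda=\K[\ell]\otimes\wedge[y]$. The variable $y$ of a fork is odd because a fork carries an edge. Let $J^p$ be the span of the monomials of degree at least $p$. There are three cases.
\begin{enumerate}
\item If $v$ is frozen, the complex consists of the monomials of degree $p=m_v-o$, with $\p y=-\ell$. It is $\K$ if $p=0$ and acyclic otherwise.
\item If $v$ is large, or ordinary with $o\geq1$, the complex is $J^p$ with $\p y=\ell^2-\ell$. Here $p=\max(N-o,0)$ or $p=\max(2-o,0)$, respectively. We have $H(J^0)=\K[\ell]/(\ell^2-\ell)$. A basis is given by the orthogonal idempotents $\ell$ and $1-\ell$, which we call \emph{white} and \emph{black}. For $p\geq1$, the space $H(J^p)$ maps isomorphically onto the white line.
\item If $v$ is ordinary with $o=0$, the complex is $J^2/\K\ell^2$, since $v$ is not a fork. It is acyclic, because $\ell^2$ spans $H(J^2)$.
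\end{enumerate}
If the skeleton has no input leg, the product of the empty monomials, when it occurs, has to be left out, because our graphs have at least one leg. This means passing to the kernel of the augmentation $\ell,y\mapsto0$. In homology it removes exactly the coloring without white vertices.

Thus $E^1$ is spanned by skeleta whose non-frozen vertices are colored, subject to the restrictions above. Each of them has a frozen vertex, and each has a white vertex or an input leg.

These classes are represented by graphs in which every ordinary vertex has an outgoing edge and no frozen vertex has an output leg. Such graphs span a subcomplex for $\p'$, so the differential of $E^1$ is read off from $\p'$ directly. A contraction multiplies the idempotents. The leaves which can be removed are the ordinary vertices with $o=1$ whose input is a leg.

\emph{Step 3: Strings.} Call an ordinary vertex with $o=1$ \emph{passing}. Passing vertices are white. Filter $E^1$ by the number of non-passing vertices. A colored skeleton is obtained from one without passing vertices by inserting $j\geq0$ passing vertices into each edge and each input leg. The graded complex is a sum of tensor products, with one factor for each such edge or leg.

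Regard the free end of an input leg as white, and frozen vertices as not white. On a string of $j\geq1$ passing vertices the differential is an alternating sum. It has $j-1$ terms from the inner edges and one more term for each white end. At the free end of a leg this term is the removal of a leaf. Hence an edge or leg with exactly one white end contributes the string complex.

Such an edge or leg exists, because the graph is connected, has a frozen vertex, and has a white vertex or an input leg. So $E^1$ is acyclic.

Finally, contracting the edge of a fork, or an edge at a passing vertex, neither creates nor destroys a wheel. The argument therefore applies to both values of $*$.
\end{proof}

\subsection{Graphs with hairs}

\begin{lem}\label{hairs}
In positive weight, the homology of $L^*(T)$ and that of $L^*(T')$ have as a basis the $r-1$ corollas with one input, no output and one hair.
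\end{lem}

\begin{proof}
Number the hairs. The original complex is recovered by taking coinvariants under the permutations of hairs of equal color.

Let $w$ be the vertex carrying the first hair. Suppose that $w$ has one input, no output and no other hair. Then the \emph{tail} of the graph is the maximal directed path ending at $w$ whose other vertices have type $(1,1,0)$. In all other cases the tail is empty. Let $j$ be the number of vertices in the tail and $\nu$ the number of remaining vertices.

Contracting an edge which ends in the tail preserves $\nu$, and so does removing a leaf of the tail. Every other term of $\p$ loses a vertex without shortening the tail, and hence lowers $\nu$. We filter by $\nu$.

Suppose that $\nu>0$. Contracting the $j$ edges which end in the tail gives a graph with empty tail. Conversely, in a graph with empty tail the first hair can be moved out to a tail of any length, in exactly one way. The new types belong to $T$, respectively $T'$. So this part of the graded complex is a sum of string complexes.

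If $\nu=0$, the graph is a tail with an input leg, and it has just one hair. Here we obtain the string complex with the term $j=0$ omitted. Its homology is spanned by the term $j=1$, which is the stated corolla.
\end{proof}

\subsection{Graphs without hairs}

The following is a form of Shapiro's lemma, cf.~\cite{MW,AM}.

\begin{lem}\label{bald}
On the weight zero part $L$ of $L^*(T)$, the map $(f_1,f_+)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $\tilde L\supset L$ be the complex in which graphs without legs are allowed too. A vertex of type $(0,0)$ counts as zero. Let $P_k$ be the directed path with $k$ edges and no legs. Call a vertex with $m+n=1$ a \emph{cap}, and filter by the number of other vertices.

The graphs consisting of caps only are $\uparrow$, two corollas and $P_1$. They span an acyclic complex. In any other graph, record the output and input legs at a non-cap vertex by even variables $\ell,\ell'$, and the caps on its outputs and inputs by odd variables $c,c'$. Let $s$ be the valence of this vertex after erasing legs and caps. Its factor in the graded complex is
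\[
\K[\ell,\ell']\otimes\wedge[c,c'],\qquad\p c=1-\ell,\quad\p c'=1-\ell',
\]
modulo the monomials of degree less than $2-s$.

The whole algebra has homology $\K\cdot1$, and so have its subcomplexes of degree at most $0$ and at most $1$. Hence the factor has homology $\K\cdot1$ if $s\geq2$ and is acyclic otherwise. It follows that the inclusion $\bigoplus_{g\geq1}G^*_g\subset\tilde L$ is a quasi-isomorphism. The map $f_+$ extends to $\tilde L$ as a left inverse of this inclusion.

For $\tilde L/L$ we put $\ell=\ell'=0$. Now the factor is acyclic if $s\geq2$. Its homology is spanned by $[c]=[c']$ if $s=1$, and by $cc'$ if $s=0$. So the first page of the spectral sequence is spanned by $P_1,P_2,P_3$. Since $\p P_3=P_2$, we get $H(\tilde L/L)=\K P_1$.

By the long exact sequence, $f_+$ is a quasi-isomorphism on the part of $L$ of positive genus. In genus zero, $H(L)$ is spanned by $-\p P_1$, the sum of the corollas of types $(1,0)$ and $(0,1)$. On this sum $f_1$ takes the value $-1$.
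\end{proof}

\begin{proof}[Proof of Proposition \ref{fibreprop}]
By Lemmas \ref{hairs} and \ref{bald}, $f$ is a quasi-isomorphism on $L^*(T)$. For $*=\wh$ we conclude by Lemma \ref{bound}.

For $*=\dn$ consider $L^\dn(B^\dn)\subset L^\dn(T')\subset L^\dn(T)$. The first inclusion is a quasi-isomorphism by Lemma \ref{bound}. The second is one in positive weight by Lemma \ref{hairs}. In weight zero, reversing all edges and legs and changing the sign of $\uparrow$ identifies it with $L^\dn(B^\wh)\subset L^\dn(T)$. So Lemma \ref{bound} applies again.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Deformations III: Geometrical interpretation}\label{interpretation}

In this section $*=\wh$ and $D=D^\wh(R)$. The bracket of $D$ adds genera, so the part $D_+$ of positive genus is an ideal. We construct a deformation in the direction of all its cohomology classes at once.

\subsection{The universal deformation}

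We use the Thom--Sullivan construction, as in \cite{Hi}. Let $\Delta^I$ be the simplex with vertex set $I$, and let $\Omega(\Delta^I)$ be its polynomial differential forms. Let $A$ be the commutative dg algebra of families $\omega_I\in R_I\otimes\Omega(\Delta^I)$ such that $\omega_I|_{\Delta^J}=\omega_J$ for $J\subset I$. Integration over the simplices is an $R$-linear quasi-isomorphism $A\to\check C$.

For $j\geq-1$ the inclusion $i\colon R_j\to A_j$ is thus a quasi-isomorphism. Choose a contraction of $A_j$ onto $R_j$ whose homotopy vanishes on $R_j$. It induces a contraction of
\[
\mathfrak a_V:=\prod_{m,n\geq0}\pf^{m,n}\otimes A_{m-1}
\]
onto $\gf_V$.

Let $\theta$ be a form of top degree and integral one on the largest simplex. It restricts to zero on the proper faces. Hence $x\theta$ is a closed element of $A$ for every $x\in R_{\{1,\dotsc,r\}}$. The product of two such elements vanishes, since $r\geq2$.

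\begin{prop}\label{abelian}
The dg Lie algebra $D_+$ is quasi-isomorphic to an abelian one.
\end{prop}

\begin{proof}
By \eqref{zigzag} we can choose cocycles $c_b\in\Hom(G^\wh_{g_b},\K)$ and Laurent monomials $x_b$ of degree $-g_b$ such that the $c_b\otimes x_b$ give a basis of $H(D_+)$ in each genus. There are finitely many of them in each genus.

Let $Q_b$ be the operation on polyvector fields defined by $c_b$, extended $A$-linearly. By \eqref{count}, $x_b\theta Q_b$ is an operation on $\mathfrak a_V$. Let $s_b$ be a formal parameter whose degree makes $s_bx_b\theta Q_b$ of degree one. Write $\beta$ for the Schouten bracket. Then
\begin{equation}\label{Linf}
d+\beta+\sum_bs_b\,x_b\theta\,Q_b
\end{equation}
is an $L_\infty$ structure on $\mathfrak a_V[[s]]$. Indeed, the last term commutes with $d$ because $x_b\theta$ is closed. It commutes with $\beta$ because $c_b$ is a cocycle, and with itself because $\theta^2=0$.

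Homotopy transfer \cite[\S10.3]{LV} gives an $L_\infty$ structure $\beta+\mu(s)$ on $\gf_V[[s]]$ and an $L_\infty$ morphism from it to \eqref{Linf}. At $s=0$ these are $\beta$ and $i$, because $i$ preserves brackets and the homotopy vanishes on its image.

The transfer formulas are composites of connected graph operations and of maps which act only on the coefficients. So they are given by cochains which do not depend on $V$. By \S\ref{operations}, $\mu(s)=\sum s_b\mu_b+\dotsb$ is a Maurer--Cartan element of $D_+[[s]]$. A monomial $s_{b_1}\dotsb s_{b_k}$ occurs only in genus $g_{b_1}+\dotsb+g_{b_k}$, so only finitely many monomials occur in each genus.

The coefficient of $s_b$ in the equation for the morphism says that $i\circ\mu_b$ and $x_b\theta Q_b\circ i$ are cohomologous in $D^\wh(A)$. Integrating, we see that $\mu_b$ corresponds to $\pm c_b\otimes x_b$ under \eqref{zigzag}. Thus $\mu(s)$ is an $L_\infty$ morphism from the abelian Lie algebra $H(D_+)$ to $D_+$, and its linear part is a quasi-isomorphism.
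\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The space $F(E\otimes R_1)=\gl(E)$ is a Lie subalgebra of $D$ which acts on $D_+$ in the natural way. By Theorem \ref{A} the inclusion $\gl(E)\ltimes D_+\subset D$ is a quasi-isomorphism.

The complex $D_+$ is dual to a complex of semisimple $\mathrm{GL}(E)$-modules. It therefore contracts equivariantly onto its cohomology. This gives an equivariant minimal model $H(D_+)\to D_+$. By Proposition \ref{abelian} and the uniqueness of minimal models, all brackets of this model vanish. By equivariance it extends to an $L_\infty$ quasi-isomorphism $\gl(E)\ltimes H(D_+)\to D$.

Theorems \ref{A} and \ref{known} give the stated values of $H^0$ and $H^1$. A quasi-isomorphism induces a bijection on gauge classes of formal Maurer--Cartan elements \cite{K2}. In $\gl(E)\ltimes H(D_+)$ every element of degree one is a Maurer--Cartan element, and the gauge Lie algebra is $\gl(E)$. This proves the remaining assertions.
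\end{proof}

\subsection{Twisted pencils}\label{twisted}

Let $r=2$, and let $c$ be a cocycle with $k$ vertices representing an element of $\grt_1$ of weight $g$. Write $Q$ for its operation, and keep only the corresponding term $s\,x\,\theta Q$ in \eqref{Linf}. A Maurer--Cartan element then consists of two polynomial families of extended Poisson structures, one over each standard chart of $\PP^1$. Over the intersection of the charts they are joined by a path $\pi(\tau)$ satisfying
\[
\frac{d\pi}{d\tau}=[X(\tau),\pi]\pm\frac{s\,x(\lambda)}{k!}\,Q(\pi,\dotsc,\pi).
\]
For $s=0$ such data amount to a pencil. For $s\neq0$ the two families are glued by Kontsevich's flow, run for the time $s\,x(\lambda)$. Only the class of $x$ in $H^1(\PP^1,\Ocal(-g))$ matters.

The first example is the tetrahedron. It gives two independent deformations, with $x=\lambda_1^{-1}\lambda_2^{-2}$ and $x=\lambda_1^{-2}\lambda_2^{-1}$.

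\begin{rem*}
Theorems \ref{A} and \ref{B} concern constructions valid for all graded spaces $V$ at once. They do not assert that a given class is detected by some ungraded pencil.
\end{rem*}

\section{Quantization}\label{quantization}

We now turn to smooth manifolds, with real or complex functions. By the \emph{order} of a multidifferential operator we mean its total order. The symbol of an operator of order at most $k$ is, at each point, a homogeneous polynomial of degree $k$ in covectors $\xi,\eta,\dotsc$. The study of deformations of a single Poisson bracket by symbols goes back to Vey \cite{Ve}. He found the non-trivial cocycle with symbol $\pi(\xi,\eta)^3$, which appears in the commutator of a star product. We show that pencils have no such cocycle.

\subsection{Symbols of cocycles}

\begin{lem}\label{symbols}
Let $\pi_1,\pi_2$ be linearly independent skew-symmetric bilinear forms on a finite-dimensional vector space. Let $b_1,b_2$ be skew-symmetric polynomials in two vector arguments, homogeneous of degree $k\geq3$. Suppose that
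\begin{equation}\label{cocycle}
\sum_{\mathrm{cyclic}}\Big(\pi(\xi,\eta)\,b(\xi+\eta,\zeta)+b(\xi,\eta)\,\pi(\xi+\eta,\zeta)\Big)=0
\end{equation}
for all pairs $(\pi,b)=\sum_i\lambda_i(\pi_i,b_i)$. Then there is a homogeneous polynomial $t$ of degree $k-2$ such that
\[
b_i(\xi,\eta)=\pi_i(\xi,\eta)\big(t(\xi+\eta)-t(\xi)-t(\eta)\big),\qquad i=1,2.
\]
\end{lem}

\begin{proof}
We may extend scalars to $\mathbb C$. First fix $\lambda\neq0$. We claim that $\pi$ divides $b$. Equation \eqref{cocycle} can be written as
\begin{multline*}
\pi(\xi,\eta)\big(b(\xi+\eta,\zeta)-b(\xi,\zeta)-b(\eta,\zeta)\big)\\
=\pi(\xi,\zeta)\big(b(\xi+\zeta,\eta)-b(\xi,\eta)+b(\eta,\zeta)\big)
+\pi(\eta,\zeta)\big(b(\xi,\eta+\zeta)-b(\xi,\eta)-b(\xi,\zeta)\big).
\end{multline*}
Compare the terms of degree $0$, and then of degree $1$, in $\zeta$. They show that the corresponding parts of $b(\xi,\zeta)$ are additive in $\xi$. These parts have degree at least two in $\xi$, so they vanish.

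The terms of degree $2$ in $\zeta$ now show that, on the quadric $\pi(\xi,\eta)=0$, the function $b$ is invariant under the transvections
\[
(\xi,\eta)\mapsto\big(\xi+s\,\pi(\xi,\zeta)\zeta,\ \eta+s\,\pi(\eta,\zeta)\zeta\big).
\]
Take a point of the quadric with $\xi\notin\ker\pi$. Choose $\xi'$ with $\pi(\xi,\xi')=1$, and put $\zeta=\varepsilon\xi'-\xi$ and $s=1/\varepsilon$. We get
\[
b(\xi,\eta)=b\big(\varepsilon\xi',\ \eta+\pi(\eta,\xi')(\varepsilon\xi'-\xi)\big),
\]
which tends to zero with $\varepsilon$. The polynomial $\pi(\xi,\eta)$ is irreducible, being a quadratic form of rank at least four. The claim follows.

Write $b_i=\pi_ic_i$. On each quadric $\pi_1+\lambda\pi_2=0$ we have $0=b_1+\lambda b_2=\pi_1(c_1-c_2)$. The union of these quadrics is dense. Hence $c_1=c_2=:c$, and $c$ is symmetric.

Let $C_1=c(\xi+\eta,\zeta)+c(\xi,\eta)$, and let $C_2,C_3$ be its cyclic permutations. Put $x=\pi(\xi,\eta)$, $y=\pi(\eta,\zeta)$ and $z=\pi(\zeta,\xi)$. Equation \eqref{cocycle} becomes
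\[
xy\,(C_1-C_2)+yz\,(C_2-C_3)+zx\,(C_3-C_1)=0 .
\]
For generic $\xi,\eta,\zeta$ the linear forms $x,y,z$ in $\lambda$ are pairwise non-proportional. Otherwise $\pi_1(\xi,\eta)\pi_2(\eta,\zeta)=\pi_2(\xi,\eta)\pi_1(\eta,\zeta)$ would hold identically, and $\pi_1$ would divide $\pi_2$. So $xy$, $yz$ and $zx$ are linearly independent, and $C_1=C_2=C_3$.

Thus $c$ is a symmetric polynomial $2$-cocycle of a vector group. In characteristic zero commutative extensions of vector groups split, so $c(\xi,\eta)=t(\xi+\eta)-t(\xi)-t(\eta)$ with $t$ homogeneous of degree $k-2$.
\end{proof}

For $k=3$ we may take $t=0$. For $k>3$ we have $t(\xi)=c(\xi,\xi)/(2^{k-2}-2)$. In particular $t$ depends smoothly on the data, and it is real if they are.

\subsection{Pencils of brackets are not commutators}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that such a star product exists. We work in a relatively compact chart on which $\pi_1$ and $\pi_2$ are everywhere linearly independent. Write $[\,,]_i=\sum_j\hbar^jB_{i,j}$.

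We first arrange that all $B_{i,j}$ have order at most two. Assume that this holds below the power $\hbar^j$, and that $B_{1,j}$ and $B_{2,j}$ have order at most $k$, where $k\geq3$. Consider the coefficient of $\hbar^j$ in the Jacobi identity of $\lambda_1[\,,]_1+\lambda_2[\,,]_2$. The terms not involving the $B_{i,j}$ have order at most four. The symbol of order $k+2$ therefore gives \eqref{cocycle} for the symbols $b_i$ of $B_{i,j}$.

Let $P$ be a differential operator whose symbol is the polynomial $t$ of Lemma \ref{symbols}. Conjugate both brackets and the star product by $1+\hbar^jP$. This adds $\{Pf,g\}_i+\{f,Pg\}_i-P\{f,g\}_i$ to $B_{i,j}(f,g)$, so both operators now have order less than $k$. Finitely many steps suffice for each $j$, and the process converges $\hbar$-adically.

Now put $f\circ g=\frac12(f\star g+g\star f)=\sum_j\hbar^jS_j(f,g)$. We claim that every $S_j$ has order zero. If not, let $S_j$ be the first one of positive order, and let $\sigma$ be its symbol. The operator $[f,\,\cdot\,]_1$ is a derivation of $\circ$. The top symbol of the coefficient of $\hbar^j$ in this identity is
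\[
\pi_1(\xi,\eta+\zeta)\,\sigma(\eta,\zeta)=\pi_1(\xi,\eta)\,\sigma(\xi+\eta,\zeta)+\pi_1(\xi,\zeta)\,\sigma(\xi+\zeta,\eta).
\]
Let $\sigma_p\neq0$ be the part of $\sigma$ of highest degree $p$ in its first argument. Since $\sigma$ is symmetric and not constant, $p\geq1$. The terms of degree $p+1$ in $\xi$ give, for $\zeta=\eta$, the equation $2\pi_1(\xi,\eta)\sigma_p(\xi,\eta)=0$. This is impossible, and the claim follows.

Hence $f\circ g=ufg$ for a series of functions $u$, and $\circ$ is associative. But the associativity of $\star$ implies
\[
(f\circ g)\circ h-f\circ(g\circ h)=\tfrac{\hbar^2}{4}\,[g,[f,h]_1]_1=\tfrac{\hbar^2}{4}\,\{g,\{f,h\}_1\}_1+O(\hbar^3).
\]
The right hand side does not vanish identically, because $\pi_1\neq0$. This contradiction proves the theorem.
\end{proof}

\end{document}
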